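\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Paths}{\mathcal{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\poly}{\mathsf{poly}}

\title{Deterministic Replacement Path Coverings\\ with Near-Optimal Size and Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(L,f)$-\emph{replacement path covering} (RPC) of a graph $G$ is a family $\G$ of subgraphs. For any set $F$ of at most $f$ edges, it provides a subfamily $\G_F$ that avoids $F$ and preserves all distances in $G-F$ that are attained with at most $L$ edges. The \emph{covering value} is $|\G|$, and the \emph{query time} is the time to find $\G_F$.

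For $f=o(\log L)$, Bil\`o, Chechik, Choudhary, Cohen, and Schirneck [ICALP'26] gave a deterministic RPC with covering value $\Otilde(L^{f+o(1)})$ and query time $\Otilde(L^{o(1)})$. Later work showed that the optimal covering value is $\Lambda=(L+f)^{L+f}/(L^Lf^f)$ up to a factor $\poly(f)\log n$, using a randomized RPC whose queries scan the whole family. We give a deterministic RPC, for all $L$ and $f$, with covering value $\Lambda\cdot\poly(f,\log n)$ and query time $e^f\cdot\poly(f,\log n)$. It is one end of a trade-off whose other end has covering value $L^f\cdot\poly(f,\log n)$ and query time $\poly(f,\log n)$. The preprocessing takes time $O(L)^f\cdot\poly(n)$ and does not enumerate the $m^f$ failure sets.

We also prove two lower bounds for large $n$. For $f\le L$, the covering value can be $\Omega(\binom{L+f}{f}\log n)$, so it is $\Theta(L^f\log n)$ for constant $f$. For $f\le L^{1/3}$, our trade-off between $|\G|$ and $|\G_F|$ is optimal up to a factor $O(f\log n)$.
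\end{abstract}

\section{Introduction}
\label{sec:intro}

Links in a network fail, but usually only a few at a time. A \emph{sensitivity oracle} takes advantage of this. It preprocesses a graph $G=(V,E)$ once and afterwards answers questions about $G-F$ for any set $F$ of at most $f$ edges. In the case of distances, one asks for the length of a shortest $s$-$t$-path in $G-F$, a \emph{replacement path}. Many oracles treat the \emph{hop-short} replacement paths, those with at most $L$ edges, separately. Weimann and Yuster~\cite{WY13} reduced this case to distance computations in failure-free subgraphs. Their tool was named by Karthik and Parter~\cite{KP24}, and we use it in the form given in~\cite{BCCCS26}.

\begin{definition}[replacement path covering]
An $(L,f)$-\emph{replacement path covering} (RPC) of $G$ consists of a family $\G$ of spanning subgraphs and a subfamily $\G_F\subseteq\G$ for each $F\subseteq E$ with $|F|\le f$, subject to two conditions.
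\begin{enumerate}
\item All members of $\G_F$ are subgraphs of $G-F$.
\item Whenever $s$ and $t$ have a hop-short replacement path in $G-F$, some member of $\G_F$ contains one.
\end{enumerate}
We call $|\G|$ the \emph{covering value}. The \emph{query time} is the time to list the names of the members of $\G_F$, given $F$.
\end{definition}

Graphs have $n$ vertices and $m$ edges, and may be directed and positively weighted. We assume $L,f\le m$. The $\Otilde$-notation hides factors polylogarithmic in $n$, and $c$ denotes a sufficiently large absolute constant.

The RPC of Weimann and Yuster is randomized. It has $\Otilde(fL^f)$ subgraphs, and a query inspects all of them. Karthik and Parter~\cite{KP24} gave a deterministic one with query time $\Otilde(f^2L)$ but $(cfL\log n)^{f+1}$ subgraphs. For $f=o(\log L)$, the sampling trees of Bil\`o, Choudhary, Cohen, Friedrich, and Schirneck~\cite{BCCFS25} achieve covering value $\Otilde(L^{f+o(1)})$ and query time $\Otilde(L^{o(1)})$. The main theorem of Bil\`o, Chechik, Choudhary, Cohen, and Schirneck~\cite{BCCCS26} derandomizes these trees, using the answers to all $O(n^2m^f)$ queries. The same paper gives a randomized RPC with covering value $\Otilde(e^f(L/f)^{f+o(1)})$ and asks for a deterministic counterpart.

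Most recently, Bil\`o, Choudhary, Cohen, and Schirneck~\cite{BCCS26} identified
\[
\Lambda=\frac{(L+f)^{L+f}}{L^L f^f}
\]
as the right order of the covering value. They showed that $O(f\Lambda\log n)$ random subgraphs suffice and that $\binom{L+f-1}{f}$ subgraphs can be necessary. The latter number is $\Theta(\Lambda/\sqrt f)$ for $f\le L$, and it is always at least $\Lambda/\poly(f)$. Their queries again inspect the entire family, and they ask whether a near-optimal covering value is compatible with fast queries.

Our first result answers the questions of both papers, with no restriction on the sensitivity. Table~\ref{tab:upper} compares it with earlier work.

\begin{table}[t]
\centering
\caption{Constructions of $(L,f)$-replacement path coverings. The last column lists the source.}
\label{tab:upper}
\smallskip
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{ccccc}
\textbf{Covering Value} & \textbf{Query Time} & \textbf{Range} & \textbf{Type} & \textbf{Reference}\\
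\hline
$\Otilde(fL^f)$ & $\Otilde(f^2L^f)$ & & randomized & \cite{WY13}\\
$(cfL\log n)^{f+1}$ & $\Otilde(f^2L)$ & $f\le L$ & deterministic & \cite{KP24}\\
$\Otilde(L^{f+o(1)})$ & $\Otilde(L^{o(1)})$ & $f=o(\log L)$ & deterministic & \cite{BCCCS26}\\
$\Otilde(e^f(L/f)^{f+o(1)})$ & $\Otilde(L^{o(1)})$ & $f=o(\log L)$ & randomized & \cite{BCCCS26}\\
$O(f\Lambda\log n)$ & $O(f^2\Lambda\log n)$ & & randomized & \cite{BCCS26}\\
\hline
$O(f^2\Lambda\log^2 n)$ & $O(f^4e^f\log^2 n)$ & $f\le L$ & deterministic & Theorem~\ref{thm:main}\\
$O(f^5\Lambda\log^2 n)$ & $O(f^7e^f\log^2 n)$ & $f>L$ & deterministic & Theorem~\ref{thm:main}\\
$O(f^2L^f\log^2 n)$ & $O(f^5\log^2 n)$ & $L\ge2$ & deterministic & Corollary~\ref{cor:fast}\\
$O(f\Lambda\log n)$ & $O(f^3e^f\log n)$ & $f\le L$ & either & Theorem~\ref{thm:rand}
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:main}
Let $L$ and $f$ be positive integers and $\kappa=(1+f/L)^L\le e^f$. Let $T=f^2\log^2 n$ if $f\le L$, and $T=f^5\log^2 n$ otherwise. For every graph, one can deterministically compute in time $(cL)^f n^{O(1)}$ an $(L,f)$-replacement path covering with covering value $O(T\Lambda)$, query time $O(f^2T\kappa)$, and $|\G_F|=O(T\kappa)$ for all $F$.
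\end{theorem}

For $f\le L$, this is the case $p=f/(L+f)$ of a trade-off. The parameter $p$ is the fraction of edges missing from a typical subgraph.

\begin{theorem}
\label{thm:tradeoff}
Let $p$ be a rational number of $O(\log n)$ bits with $\frac1{2L}\le p\le\min\{\frac12,\frac{2f}{L}\}$. Let $\kappa=(1-p)^{-L}$ and $T=f^2\log^2 n$. For every graph, one can deterministically compute in time $(cL)^fn^{O(1)}$ an $(L,f)$-replacement path covering with
\[
|\G|=O(Tp^{-f}\kappa),\qquad |\G_F|=O(T\kappa),\qquad\text{and query time}\quad O\Big(T\big(f^3+f^2\kappa+f\sqrt{2^f\kappa}\,\big)\Big).
\]
The query data structure takes $O(Tf^2L\,2^f\kappa)$ words. If $1/p$ is a power of two, both occurrences of $2^f$ can be replaced by $1$.
\end{theorem}

If $1/p$ is the largest power of two not exceeding $L$, then $\kappa\le 4^{pL}\le16$. This removes the $L^{o(1)}$ factors and the bound on $f$ from the main theorem of~\cite{BCCCS26}.

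\begin{corollary}
\label{cor:fast}
For all $L\ge2$ and $f\ge 1$, there is a deterministic $(L,f)$-replacement path covering with covering value $O(f^2L^f\log^2n)$ and query time $O(f^5\log^2n)$. Its query data structure takes only $O(f^4L\log^2n)$ words.
\end{corollary}

With randomness, or with more preprocessing time, we match the covering value of~\cite{BCCS26} up to a constant factor.

\begin{theorem}
\label{thm:rand}
The bounds on $|\G|$, $|\G_F|$, and the query time in Theorem~\ref{thm:tradeoff}, and in Theorem~\ref{thm:main} for $f\le L$, also hold with $T=f\log n$. Such an RPC can be computed with high probability in time $\Otilde(fm)$ per subgraph, or deterministically in time $(cm)^fn^{O(1)}$.
\end{theorem}

We then turn to lower bounds. The factor $f\log n$ in~\cite{BCCS26} comes from probability boosting, and the authors expected that a careful derandomization would remove it. We show that the logarithm cannot be removed.

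\begin{theorem}
\label{thm:log}
For all $L\ge5$, $f\le L$, and $n\ge L^{cL}$, there is a weighted directed $n$-vertex graph all of whose $(L,f)$-replacement path coverings have covering value $\Omega\big(\binom{L+f}{f}\log n\big)$.
\end{theorem}

For such $n$, the gap between the upper and lower bound shrinks from $O(f^{3/2}\log n)$ to $O(f^{3/2})$. In particular, the optimal covering value for constant $f$ is $\Theta(L^f\log n)$.

Our last result explains the factor $e^f$ in the query time. To our knowledge, it is the first lower bound on the size of $\G_F$, and hence on the query time.

\begin{theorem}
\label{thm:pareto}
For all $f\le L/25$ and $n\ge L^{cf^3}$, there is an unweighted directed $n$-vertex graph with the following property. Let $\frac1{2L}\le p\le\frac{f}{L+f}$ and $\tilde\kappa=(1-p)^{-(L-4\sqrt{fL})}$. Then every $(L,f)$-replacement path covering satisfies
\[
|\G|\ge p^{-f}\tilde\kappa/7\qquad\text{or}\qquad \max\nolimits_F|\G_F|\ge\tilde\kappa/7 .
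\]
\end{theorem}

For $f\le L^{1/3}$, we have $\kappa/\tilde\kappa\le\exp(4f^{3/2}/\sqrt L)=O(1)$. So no RPC improves on Theorem~\ref{thm:rand} in both $|\G|$ and $|\G_F|$ by more than a factor $O(f\log n)$. For growing $f=o(L)$, the exponent in Theorem~\ref{thm:main} is still the right one.

\begin{corollary}
\label{cor:ef}
Let $f\to\infty$ and $f=o(L)$. On the graphs of Theorem~\ref{thm:pareto}, every RPC with covering value at most $2^{o(f)}\Lambda$ has $\max_F|\G_F|\ge e^{(1-o(1))f}$.
\end{corollary}

Three gaps remain. The preprocessing time in Theorem~\ref{thm:main} is polynomial in $n$ and $\Lambda$ if $f\le L^{1-\varepsilon}$ for a constant $\varepsilon>0$, or if $f=O(\log n/\log\log n)$. In general, it has an extra factor $f^{O(f)}$, and it does not match the near-linear preprocessing of~\cite{KP24}. We also do not determine the power of $f$ in the optimal covering value. Finally, both lower bounds need $n$ to be large in terms of $L$ and $f$.

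\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:overview} describes the ideas and where they come from. Section~\ref{sec:det} proves Theorems~\ref{thm:main} and~\ref{thm:tradeoff}, and Section~\ref{sec:rand} proves Theorem~\ref{thm:rand}. The lower bounds are in Section~\ref{sec:lower}.

\section{Overview}
\label{sec:overview}

Suppose each edge is deleted independently with probability $p$. The resulting subgraph avoids $F$ with probability about $p^f$, and it keeps a given path with $L$ edges with probability $1/\kappa$. One therefore needs about $p^{-f}\kappa$ subgraphs, of which about $\kappa$ avoid $F$. The same trade-off appears in the separating collections of Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS16}. Our task is to find those $\kappa$ subgraphs without looking at the others.

\medskip\noindent
\textbf{Solving instead of searching.}
The set of deleted edges has to contain $F$ and should contain any other edge with probability only $p$. This is the specification of an approximate membership filter for $F$. Dietzfelbinger and Pagh~\cite{DP08} and Porat~\cite{Por09} built such filters with nearly optimal space from linear systems, and we borrow their idea. Let $p=2^{-k}$. Each edge $e$ gets a vector $a(e)\in\Ftwo^f$ and a fingerprint $b(e)\in\Ftwo^k$. There is one subgraph for each of the $p^{-f}$ matrices $X\in\Ftwo^{k\times f}$, and it deletes the edges with $Xa(e)=b(e)$. A query finds $X$ by Gaussian elimination.

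\medskip\noindent
\textbf{Arbitrary densities.}
Rounding $f/(L+f)$ to a power of two can cost a factor $2^{\Omega(f)}$. We correct the density by intersecting the deleted set with two random \emph{masks}, one from each of two lists. The lists are searched separately, so the search takes only the square root of the number of combinations. Combinations that share a mask are dependent, but a second-moment calculation shows that this does no harm.

\medskip\noindent
\textbf{The derandomization.}
Like~\cite{BCCCS26}, we apply the method of conditional expectations to a list of pairs consisting of a path and a failure set. Two new problems arise. First, we have no fast way to evaluate the success probability when only some fingerprints are fixed. We therefore fix one bit of all fingerprints at a time, choosing from a small-bias set. Second, the list has $n^2m^f$ entries. We shorten it by hashing the edges into $8fL$ buckets, in the spirit of~\cite{NSS95,KP24}. The hash functions of~\cite{KP24} work for all sets of $L$ edges, which costs a factor $L$. Ours only need to work for the paths in the fault-tolerant trees of~\cite{CCFK17,ACC19}, and $O(f\log n)$ functions are then enough.

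\medskip\noindent
\textbf{The lower bounds.}
For Theorem~\ref{thm:log}, we spend $f-1$ failures on a gadget of the kind used in~\cite{BCCCS26,BCCS26}. It splits the RPC into many disjoint classes. The last failure forces each class to solve a group testing instance, and the counting bound for group testing supplies the logarithm. For Theorem~\ref{thm:pareto}, the replacement paths follow walks in an expander of large girth. On such paths, every subgraph behaves almost like a random one of the same density.

\section{Deterministic Replacement Path Coverings}
\label{sec:det}

Until Section~\ref{sec:large}, we fix $p$ as in Theorem~\ref{thm:tradeoff}. Note that $\kappa\le4^{pL}\le16^f$. We work on a word RAM in which a word holds an address or $O(\log n)$ bits.

\subsection{Preliminaries}
\label{sec:prelim}

We write $[\ell]=\{1,\dots,\ell\}$ and identify paths with their edge sets. Let $U$ be a set of size $n^{O(1)}$. A \emph{pair} $(P,F)$ consists of disjoint subsets of $U$ with $|P|=L$ and $|F|=f$. Let $q=2^k\ge2$ be the largest power of two with $q\le1/p$, and put
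\[
\theta=pq\in(\tfrac12,1],\qquad \rho=\sqrt\theta,\qquad \mu=\theta^f(1-p)^L,\qquad N=\lceil48/\sqrt\mu\,\rceil,\qquad \nu=N\sqrt\mu\in[48,49].
\]
In particular, $N^2=O(\theta^{-f}\kappa)=2^{O(f)}$.

\begin{definition}[filter]
A \emph{filter} on $U$ consists of
\begin{enumerate}
\item \emph{vectors} $a(e)\in\Ftwo^f$ for $e\in U$,
\item \emph{masks} $B_1,\dots,B_N,B'_1,\dots,B'_N\subseteq U$, and
\item \emph{fingerprints} $b_{uv}(e)\in\Ftwo^k$ for $e\in U$ and $u,v\in[N]$.
\end{enumerate}
For $u,v\in[N]$ and $X\in\Ftwo^{k\times f}$, it defines the set
\[
A(u,v,X)=\{e\in B_u\cap B'_v\mid Xa(e)=b_{uv}(e)\}.
\]
The filter \emph{serves} a pair $(P,F)$ if Algorithm~\ref{alg:query} on input $F$ reports a set disjoint from $P$.
\end{definition}

\begin{algorithm}[t]
\caption{Query to one filter with a set $F\subseteq U$ of size $f$.}
\label{alg:query}
\lIf{\textup{the vectors $a(e)$, $e\in F$, are not a basis of $\Ftwo^f$}}{stop}
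$I\gets\{u\mid F\subseteq B_u\}$ and $I'\gets\{v\mid F\subseteq B'_v\}$\;
\lIf{$|I|\,|I'|>10^4\kappa$}{stop}
\ForEach{$(u,v)\in I\times I'$}{
compute the unique $X$ with $Xa(e)=b_{uv}(e)$ for all $e\in F$\;
report $(u,v,X)$ as the name of $A(u,v,X)$\;
}
\end{algorithm}

The algorithm inverts one $f\times f$ matrix and scans $2N$ masks. Each column of $X$ fits into a word, so each $X$ then costs $O(f^2)$ operations. This gives the following bounds for any filter.

\begin{observation}
\label{obs:cost}
A filter defines $N^2q^f=O(p^{-f}\kappa)$ sets and takes $O(f|U|\theta^{-f}\kappa)$ words. Algorithm~\ref{alg:query} reports $O(\kappa)$ sets, all containing $F$, in time $O(f^3+f^2\kappa+f\sqrt{\theta^{-f}\kappa})$.
\end{observation}

In a \emph{random filter}, the vectors and fingerprints are uniform, each mask contains each element with probability $\rho$, and all choices are independent.

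\subsection{Good Pairs}
\label{sec:good}

Fix a pair $(P,F)$. The following quantities depend only on the masks:
\[
w_{uv}=\mathbf 1[F\subseteq B_u\cap B'_v]\cdot(1-1/q)^{|P\cap B_u\cap B'_v|},\qquad W=\sum_{u,v}w_{uv},\qquad Z=|I|\,|I'|.
\]
As we will see, $w_{uv}$ is the probability, over the fingerprints, that the iteration $(u,v)$ of the algorithm serves the pair.

\begin{definition}[good pairs]
The pair $(P,F)$ is \emph{good} if the vectors $a(e)$, $e\in F$, form a basis, $W\ge2$, and $Z\le10^4\kappa$.
\end{definition}

We control the last two conditions with a single \emph{penalty}
\[
\Psi=4\Big(\frac W{\nu^2}-1\Big)^2+\frac Z{4\nu^2\kappa}.
\]

\begin{lemma}
\label{lem:penalty}
If $\Psi<1$, then $W\ge2$ and $Z\le10^4\kappa$. For random masks, $\Exp[\Psi]\le\frac12$.
\end{lemma}

\begin{proof}
If $\Psi<1$, then $W>\nu^2/2\ge2$ and $Z<4\nu^2\kappa\le10^4\kappa$.

An element lies in $B_u\cap B'_v$ with probability $\theta$. Hence $\Exp[w_{uv}]=\theta^f(1-\theta/q)^L=\mu$, which gives $\Exp[W]=\nu^2$. Also, $\Exp[Z]=N^2\theta^f=\nu^2\kappa$.

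Now let $v\ne v'$. The product $w_{uv}w_{uv'}$ splits into independent factors, one per element of $P\cup F$. The factor of an element of $F$ has expectation $\rho^3=\theta^{3/2}$. The factor of an element of $P$ has expectation
\[
1-\rho+\rho\Big(1-\frac\rho q\Big)^2=1-2p+\frac{p\rho}q\le1-\frac{3p}2\le(1-p)^{3/2},
\]
by $\rho/q\le\frac12$ and Bernoulli's inequality. Together with the symmetric case, this shows
\begin{equation}
\label{eq:cross}
\Exp[w_{uv}w_{uv'}]\le\mu^{3/2}\quad(v\ne v')\qquad\text{and}\qquad\Exp[w_{uv}w_{u'v}]\le\mu^{3/2}\quad(u\ne u').
\end{equation}
Moreover, $\Exp[w_{uv}^2]\le\mu$, and terms of $W$ that share no mask are independent. Therefore $\operatorname{Var}[W]\le N^2\mu+2N^3\mu^{3/2}\le3\nu^3$, and $\Exp[\Psi]\le12/\nu+\frac14\le\frac12$.
\end{proof}

It remains to describe the role of the fingerprints. Suppose the vectors of $F$ form a basis. For $e\in P$, let $F_e\subseteq F$ be the set with $a(e)=\sum_{e'\in F_e}a(e')$, and define a linear form on $\Ftwo^U$ by
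\[
\lambda_e(z)=z(e)+\sum_{e'\in F_e}z(e').
\]
These forms are linearly independent, since $z(e)$ occurs only in $\lambda_e$. Fix $(u,v)\in I\times I'$, and let the \emph{row} $z^i\in\Ftwo^U$ consist of the $i$-th bits of the fingerprints $b_{uv}(e)$, $e\in U$. The matrix computed by the algorithm satisfies $Xa(e)=\sum_{e'\in F_e}b_{uv}(e')$. So for $e\in P$,
\begin{equation}
\label{eq:member}
e\in A(u,v,X)\iff e\in B_u\cap B'_v\ \text{ and }\ \lambda_e(z^1)=\dots=\lambda_e(z^k)=0.
\end{equation}

\subsection{Derandomization Algorithm}
\label{sec:derand}

We use the small-bias sets of Alon, Goldreich, H\aa stad, and Peralta~\cite{AGHP92}. For any $\varepsilon>0$, one can compute in time $\poly(|U|/\varepsilon)$ a multiset $\mathcal Z\subseteq\Ftwo^U$ such that $|\Exp_{z\in\mathcal Z}[(-1)^{\lambda(z)}]|\le\varepsilon$ for every nonzero linear form $\lambda$.

\begin{lemma}
\label{lem:derand}
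Given a list $\C$ of pairs, one can deterministically compute in time $|\C|\,2^{O(f)}n^{O(1)}$ a filter that serves at least $|\C|/16$ of them.
\end{lemma}

\begin{proof}
We choose the three parts of the filter in turn.

\smallskip\noindent
\emph{Vectors.} A set of $f$ uniform vectors is a basis with probability $\prod_{i=1}^f(1-2^{-i})>\frac14$. If $j$ of them are already fixed, the probability is $0$ or $\prod_{i=1}^{f-j}(1-2^{-i})$, according to whether these are dependent or not. We fix the vectors one at a time, trying all $2^f$ values and maximizing the conditional expectation of the number of pairs with a basis. This yields a sublist $\C'$ of at least $|\C|/4$ pairs with a basis.

\smallskip\noindent
\emph{Masks.} The penalty of a pair is a linear combination of $O(N^4)$ terms. Each term is a product over $e\in P\cup F$ of a function of at most four mask bits of $e$. Its conditional expectation can thus be computed in time $n^{O(1)}$, with exact arithmetic in $\mathbb Q(\rho)$. We fix the mask bits one at a time, minimizing the conditional expectation of the total penalty of $\C'$. By Lemma~\ref{lem:penalty}, the final total is at most $|\C'|/2$. So the list $\D$ of good pairs has $|\D|\ge|\C'|/2$.

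\smallskip\noindent
\emph{Fingerprints.} Let $\mathcal Z$ have bias $\varepsilon=1/(2kN^2)$. We process the indices $(u,v)$ in any order, and for each of them we choose the rows $z^1,\dots,z^k$ in turn from $\mathcal Z$.

Consider a good pair. If $F\not\subseteq B_u\cap B'_v$, put $s_0=\dots=s_k=0$. Otherwise, put
\[
R_i=\{e\in P\cap B_u\cap B'_v\mid\lambda_e(z^1)=\dots=\lambda_e(z^i)=0\}\qquad\text{and}\qquad s_i=(1-2^{i-k})^{|R_i|},
\]
with $0^0=1$. Then $s_0=w_{uv}$ and $s_k\in\{0,1\}$. By~\eqref{eq:member}, $s_k=1$ exactly if iteration $(u,v)$ serves the pair. In the second case, let $i<k$ and $\delta=2^{i-k}\le\frac12$. As a function of the next row $z$,
\[
s_{i+1}=\prod_{e\in R_i}\big(1-2\delta\cdot\mathbf 1[\lambda_e(z)=0]\big)=\prod_{e\in R_i}\big(1-\delta-\delta\,(-1)^{\lambda_e(z)}\big).
\]
Expand the product. The constant term is $s_i$. All other terms are multiples of $(-1)^{\lambda(z)}$ for nonzero forms $\lambda$, by linear independence. The absolute values of all coefficients sum to $((1-\delta)+\delta)^{|R_i|}=1$. Hence $\Exp_{z\in\mathcal Z}[s_{i+1}]\ge s_i-\varepsilon$.

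We choose $z^{i+1}\in\mathcal Z$ to maximize the sum of $s_{i+1}$ over the good pairs not served by an earlier index $(u,v)$. Let $\D'\subseteq\D$ be the pairs that are never served. They take part in every step, so index $(u,v)$ serves at least $\sum_{\D'}w_{uv}-k\varepsilon|\D|$ new pairs. Summing over all $N^2$ indices and using $W\ge2$ gives
\[
|\D|-|\D'|\ge2|\D'|-|\D|/2 .
\]
Thus $|\D'|\le|\D|/2$, and at least $|\D|/2\ge|\C|/16$ pairs are served. The time bound follows from $N=2^{O(f)}$.
\end{proof}

Applying the lemma repeatedly to the pairs that are not yet served gives the following.

\begin{corollary}
\label{cor:all}
In time $|\C|\log(2|\C|)\,2^{O(f)}n^{O(1)}$, one can deterministically compute $O(\log(2|\C|))$ filters such that every pair in $\C$ is served by one of them.
\end{corollary}

\subsection{Reducing the Universe}
\label{sec:hash}

For any $F\subseteq E$, let $\pi(s,t,F)$ be a path of minimum weight among the $s$-$t$-paths in $G-F$ with at most $L$ edges, if there is one. It can be computed with the Bellman--Ford algorithm. The next lemma is the fault-tolerant tree argument of~\cite{CCFK17,ACC19}.

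\begin{lemma}
\label{lem:paths}
In time $(L+1)^fn^{O(1)}$, one can compute a set $\Paths$ of at most $n^2(L+1)^f$ paths, each with at most $L$ edges, with the following property. If $|F|\le f$ and $s,t$ have a hop-short replacement path in $G-F$, then $\Paths$ contains one.
\end{lemma}

\begin{proof}
For each $s,t$, build a tree with root $\emptyset$. A node $F'$ with $|F'|<f$ has a child $F'\cup\{e\}$ for every $e\in\pi(s,t,F')$. The tree has at most $(L+1)^f$ nodes. Let $\Paths$ contain $\pi(s,t,F')$ for all nodes of all trees.

Given $F$, start at the root and move to a child $F'\cup\{e\}$ with $e\in F$ as long as possible. We always have $F'\subseteq F$. So $\pi(s,t,F')$ exists and is no heavier than a hop-short replacement path in $G-F$. At the last node, it also avoids $F$.
\end{proof}

We now separate each of these paths from every failure set without listing the failure sets.

\begin{lemma}
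\label{lem:hash}
In time $|\Paths|\,n^{O(1)}$, one can deterministically compute $S=O(f\log n)$ functions $h_1,\dots,h_S\colon E\to[8fL]$ with the following property. For all $P\in\Paths$ and $F\subseteq E\setminus P$ with $|F|\le f$, some $h_i$ satisfies $h_i(P)\cap h_i(F)=\emptyset$. Each function takes $O(1)$ words and is evaluated in constant time.
\end{lemma}

\begin{proof}
We select the functions from the universal family of Carter and Wegman~\cite{CW79}. It has $n^{O(1)}$ members, with the stated space and evaluation time, and two distinct edges collide under a random member with probability at most $1/(8fL)$.

We keep weights $y_P$ for $P\in\Paths$ and $y_{P,e}$ for $e\in E\setminus P$, all initially $1$. The potential is
\[
\Phi=\sum_{P\in\Paths}y_P\Big(\sum_{e\notin P}y_{P,e}\Big)^f .
\]
For a function $h$, let $\varphi_P$ be the fraction of the weight $\sum_e y_{P,e}$ that lies on edges with $h(e)\in h(P)$. Selecting $h$ changes the weights as follows.
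\begin{itemize}
\item If $\varphi_P>1/(2f)$, we double $y_P$.
\item Otherwise, we double $y_{P,e}$ for all $e$ with $h(e)\in h(P)$.
\end{itemize}
The term of $P$ in $\Phi$ grows by a factor $2$ or $(1+\varphi_P)^f$, respectively. In both cases, this is at most $1+2f\varphi_P$. A random $h$ has $\Exp[\varphi_P]\le1/(8f)$. By trying all members of the family, we find one that increases $\Phi$ by a factor of at most $5/4$.

Suppose $h_i(P)\cap h_i(F)\ne\emptyset$ in each of $S$ such rounds. Every round then at least doubles $y_P\prod_{e\in F}y_{P,e}$. This product is at most $\Phi$, because all weights are at least $1$. Hence $2^S\le(5/4)^S|\Paths|\,m^f$, which is false for a suitable $S=O(f\log n)$.
\end{proof}

\subsection{Correctness and Analysis}
\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $U$ consist of $[8fL]$ and two disjoint ordered sets of $L$ and $f$ dummy elements. We pad the first entry of a pair to size $L$ with the earliest dummies of the first set, and the second entry to size $f$ with the earliest dummies of the second.

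Let $h$ be one of the functions from Lemma~\ref{lem:hash}. For all $s,t\in V$ and all $F'\subseteq[8fL]$ with $|F'|\le f$, put the padded pair
\[
\big(h(\pi(s,t,h^{-1}(F'))),\;F'\big)
\]
on a list $\C_h$, provided that the path exists. The two entries are disjoint, and $|\C_h|\le n^2(8eL)^f$. Corollary~\ref{cor:all} gives $O(f\log n)$ filters that serve $\C_h$. For each set $A$ defined by one of them, we add the graph $G-h^{-1}(A)$ to $\G$. To answer a query $F$, we run Algorithm~\ref{alg:query} on the padded set $h(F)$, for every $h$ and each of its filters. The reported graphs form $\G_F$.

A reported set $A$ contains $h(F)$, so $G-h^{-1}(A)$ has no edge of $F$. Now suppose $s$ and $t$ have a hop-short replacement path in $G-F$. Take such a path $P\in\Paths$ and a function $h$ with $h(P)\cap h(F)=\emptyset$. Let $F'=h(F)$. Then
\[
P\subseteq G-h^{-1}(F')\subseteq G-F .
\]
So $P^*=\pi(s,t,h^{-1}(F'))$ exists and is a hop-short replacement path in $G-F$ as well. Some filter serves the pair $(h(P^*),F')$ and reports a set $A$ disjoint from $h(P^*)$. The graph $G-h^{-1}(A)\in\G_F$ contains $P^*$.

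There are $O(f^2\log^2n)$ filters in total, and $|U|=O(fL)$. The bounds on size, space, and query time follow from Observation~\ref{obs:cost}. Here, $\theta^{-f}\le2^f$, and $\theta=1$ if $1/p$ is a power of two. All preprocessing, including writing out the subgraphs, takes time $(cL)^fn^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $f\le L$]
Take $p=f/(L+f)\le\frac12$. Then $p^{-f}\kappa=\Lambda$ and $\kappa=(1+f/L)^L$. Since $1+x\ge2^x$ on $[0,1]$, we have $\kappa\ge2^f$. The query time in Theorem~\ref{thm:tradeoff} is therefore $O(f^2T\kappa)$.
\end{proof}

\subsection{Large Sensitivities}
\label{sec:large}

For $f>L$, the optimal density $p=f/(L+f)$ exceeds $\frac12$. We then use the masks alone and let each list take care of one part of the universe.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $f>L$]
Put $q=1$, $\theta=p$, $\mu=p^f(1-p)^L=1/\Lambda$, and $\gamma=\sqrt{f+1}$. We now take $N=\lceil48\gamma/\sqrt\mu\,\rceil$ and $\nu=N\sqrt\mu$. A filter defines the $N^2$ sets $B_u\cap B'_v$. A query reports those with $(u,v)\in I\times I'$, unless $|I||I'|>10^4\gamma^2\kappa$. The variable $w_{uv}$ is now the indicator that $B_u\cap B'_v$ contains $F$ and avoids $P$.

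Order $U$ arbitrarily. A \emph{cut} splits it into a prefix $U_1$ and a suffix $U_2$. For a given cut, $B_u$ contains all of $U_2$ and each element of $U_1$ with probability $p$. Symmetrically, $B'_v$ contains all of $U_1$ and each element of $U_2$ with probability $p$. For a pair $(P,F)$, let $\mu_j=p^{|F\cap U_j|}(1-p)^{|P\cap U_j|}$, so that $\mu_1\mu_2=\mu$. Call the pair \emph{balanced} if $\mu_1,\mu_2\le\gamma\sqrt\mu$.

As the cut moves through $U$, the value $\mu_1$ falls from $1$ to $\mu$. Each step multiplies it by at least $1-p\ge\gamma^{-2}$. At some cut it thus lies in $[\sqrt\mu/\gamma,\gamma\sqrt\mu]$. So every pair is balanced for some cut.

For a balanced pair, the two expectations in~\eqref{eq:cross} equal $\mu\mu_2$ and $\mu\mu_1$, and both are at most $\gamma\mu^{3/2}$. As before, $\Exp[W]=\nu^2$ and $\Exp[Z]=\nu^2\kappa$. The calculation in Lemma~\ref{lem:penalty} gives $\operatorname{Var}[W]\le3\gamma\nu^3$ and $\Exp[\Psi]\le12\gamma/\nu+\frac14\le\frac12$. If $\Psi<1$, then $W>0$ and $Z\le10^4\gamma^2\kappa$, so the pair is served. The mask step of Lemma~\ref{lem:derand} hence serves half of any list of balanced pairs.

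We use this in Section~\ref{sec:analysis}, separately for each of the $|U|+1=O(f^2)$ cuts. There are now $O(f^4\log^2n)$ filters. Each defines $O(f\Lambda)$ sets and reports $O(f\kappa)$ of them.

To bound the query time, note that $x\ln x-(1-x)\ln(1-x)$ is concave on $[\frac12,1]$ and tends to $0$ at both ends, so it is non-negative there. For $x=p$, this says $p^{-f}\le(1-p)^{-L}=\kappa$. Thus $\Lambda\le\kappa^2$ and $N=O(\gamma\kappa)$, and a filter is queried in time $O(f^{3/2}\kappa)$. Since $\kappa\le e^f$, we still have $N=2^{O(f)}$, and the preprocessing bound is unchanged.
\end{proof}

\section{Randomized Replacement Path Coverings}
\label{sec:rand}

The hashing step only serves to speed up the derandomization. Leaving it out saves a factor $f\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $U$ consist of $E$ and the dummies. Let $\C$ be the list of padded pairs $(\pi(s,t,F),F)$ for all $s,t\in V$ and $|F|\le f$ for which the path exists. Then $|\C|\le n^2(m+1)^f$. Any collection of filters that serves $\C$ yields an RPC with subgraphs $G-A$. Corollary~\ref{cor:all} computes $O(f\log n)$ such filters deterministically in time $(cm)^fn^{O(1)}$.

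Alternatively, consider a random filter and a fixed pair. The vectors of $F$ form a basis with probability at least $\frac14$. Independently, $\Psi<1$ holds with probability at least $\frac12$, by Lemma~\ref{lem:penalty} and Markov's inequality. Condition on vectors and masks for which the pair is good. By~\eqref{eq:member} and the independence of the forms $\lambda_e$, iteration $(u,v)$ serves the pair with probability $w_{uv}$, independently of the other iterations. All of them fail with probability at most $e^{-W}<\frac12$.

A random filter thus serves the pair with probability at least $\frac1{16}$. By a union bound, $O(f\log n)$ independent filters serve all of $\C$ with high probability. The list $\C$ is never computed. Sampling the filters and writing out the subgraphs takes time $\Otilde(fm)$ per subgraph. In both cases, Observation~\ref{obs:cost} gives the remaining bounds.
\end{proof}

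\section{Lower Bounds}
\label{sec:lower}

The notation in each subsection is local to it. We add isolated vertices as needed to reach exactly $n$ vertices.

\subsection{Proof of Theorem~\ref{thm:log}}

Let $k=\lceil L/(4f)\rceil$, $\ell=L-2k\ge1$, $g=f-1$, and $z=\ell+g$.

\medskip\noindent
\textbf{The gadget.}
We use a compact variant of the graphs in~\cite{BCCCS26,BCCS26}. Its vertices are $0,\dots,z$. For all $i<j$, there is an edge $(i,j)$ of weight $(j-i)(z+1)^{z-i}$. A \emph{route} is a path from $0$ to $z$ with exactly $\ell$ edges. There are $R=\binom{\ell+g-1}{g}$ routes. For a route $\sigma$, let
\[
F_\sigma=\{(i,j')\mid (i,j)\in\sigma\text{ and }i<j'<j\}.
\]
This set has $z-\ell=g$ edges. A subgraph \emph{realizes} $\sigma$ if it contains $\sigma$ and no edge of $F_\sigma$.

\begin{lemma}
\label{lem:gadget}
After deleting $F_\sigma$, the route $\sigma$ is the unique shortest path from $0$ to $z$. No subgraph realizes two different routes. Moreover, $Rk=\Omega\big(\binom{L+f}{f}\big)$.
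\end{lemma}

\begin{proof}
Any other path avoiding $F_\sigma$ first leaves $\sigma$ at some vertex $i$, along a longer edge. This costs at least $(z+1)^{z-i}$ extra, while the rest of $\sigma$ weighs at most $z(z+1)^{z-i-1}$. Where two routes first differ, the shorter edge lies on one of them and in the failure set of the other. This proves the first two claims.

Let $\xi=(2k+1)/(L+1)$. Then $R/\binom{L+g}{g}=\prod_{i=1}^g\frac{\ell-1+i}{L+i}\ge(1-\xi)^g$. If $f\ge2$, we have $\xi\le\frac1{2f}+\frac3{L+1}\le\min\{\frac34,\frac7{2f}\}$, so $(1-\xi)^g\ge e^{-2\xi g}\ge e^{-7}$. If $f=1$, the ratio is $1$. Finally, $\binom{L+f}{f}=\frac{L+f}f\binom{L+g}{g}\le8k\binom{L+g}{g}$.
\end{proof}

\noindent
\textbf{The graph.}
Let $M=\lfloor n/(z+3)\rfloor$, $r=\lfloor\frac14Rk\log_2M\rfloor$, and $N=4rM$. Take $M$ disjoint copies of the gadget and $M$ disjoint \emph{terminal edges} $(x^-,x^+)$, $x\in[M]$. Draw $N$ independent uniform \emph{samples} $(a,x_1,\dots,x_k)\in[M]^{k+1}$. For each sample, add a \emph{connector} from vertex $z$ of copy $a$ to $x_1^-$, and connectors $(x_i^+,x_{i+1}^-)$ for $i<k$. Terminal edges and connectors have weight $1$.

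Contracting each copy and each terminal edge gives a digraph $\Gamma$ on $2M$ nodes, in which each sample is a walk. A sample is \emph{clean} if its nodes are distinct and the connectors of the other samples contain no directed path with at most $k$ edges from one of its nodes to another.

A \emph{pattern} consists of sets $A_1,\dots,A_r\subseteq[M]$ and, for each copy $a$, a set $I_a\subseteq[r]$ with $|I_a|\le r/R$. It \emph{explains} a sample $(a,x_1,\dots,x_k)$ if
\[
\{x_1,\dots,x_k\}=[M]\setminus\bigcup\nolimits_{j\in J}A_j\qquad\text{for some }J\subseteq I_a .
\]

\begin{lemma}
\label{lem:samples}
With positive probability, every pattern leaves some clean sample unexplained.
\end{lemma}

\begin{proof}
Each out-degree in $\Gamma$ is bounded by a binomial variable with mean at most $Nk/M=4rk$. Let $\Delta=24rk\ge3\log_2M$. By the Chernoff bound, all out-degrees are below $\Delta$ except with probability $2M\cdot2^{-\Delta}\le2/M^2$.

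Fix a sample, and condition on the others having out-degrees below $\Delta$. Using their connectors, any node reaches at most $\Delta^{k+1}$ nodes within $k$ steps, itself included. No connector enters a copy, and the $x_i$ are independent and uniform. So the sample fails to be clean with probability at most
\[
(k+1)^2\Delta^{k+1}/M+2/M^2 .
\]
We have $R\le(2L)^f$, $f(k+1)\le3L$, and $k+1\le L$. Hence $(k+1)^2\Delta^{k+1}\le L^{O(L)}(\log_2M)^L$, and the probability is at most $\frac18$ for $n\ge L^{cL}$. By Markov's inequality, at least $N/2$ samples are clean with probability at least $\frac34$.

Next, fix a pattern. For each $a$, there are at most $2^{r/R}\le M^{k/4}$ choices of $J$, and each accounts for at most $k^k$ tuples $(x_1,\dots,x_k)$. A sample is thus explained with probability at most $(k/M^{3/4})^k\le\frac1{16}$. The probability that at least $N/2$ samples are explained is at most $2^N16^{-N/2}=2^{-4rM}$. There are at most $2^{2rM}$ patterns. So with probability at least $\frac34$, every pattern explains fewer than $N/2$ samples.
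\end{proof}

Let $G$ be a graph with the property in Lemma~\ref{lem:samples}. Suppose it has an RPC with at most $r$ subgraphs, listed as $H_1,\dots,H_r$ with repetitions if necessary. We derive a pattern from it. Let $A_j$ be the set of terminal edges missing from $H_j$. By Lemma~\ref{lem:gadget}, each copy $a$ has a route $\sigma_a$ that is realized by $H_j$ for at most $r/R$ indices $j$. Let $I_a$ be the set of these indices.

Consider a clean sample $(a,x_1,\dots,x_k)$ and let $Q=\{x_1,\dots,x_k\}$. In $\Gamma$, the sample is the only path from $a$ to $x_k$ with at most $k$ edges. Indeed, any other such path would contain a subpath that joins two nodes of the sample and uses only connectors of other samples. Let $P$ be the path in $G$ that follows $\sigma_a$ and then the sample up to $x_k^+$. It has $\ell+2k=L$ edges.

For any $x\notin Q$, the set $F=F_{\sigma_a}\cup\{(x^-,x^+)\}$ has $f$ edges, and $P$ is the unique shortest path between its endpoints in $G-F$. Some $H_j$ therefore contains $P$ and avoids $F$. This index satisfies $j\in I_a$, $A_j\cap Q=\emptyset$, and $x\in A_j$. So $J=\{j\in I_a\mid A_j\cap Q=\emptyset\}$ shows that the sample is explained.

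The pattern thus explains every clean sample, a contradiction. The covering value exceeds $r$, and it is therefore $\Omega(Rk\log M)=\Omega\big(\binom{L+f}{f}\log n\big)$.\qed

\subsection{Proof of Theorem~\ref{thm:pareto}}

Let $\beta=\max\{\sqrt{L/f},\,L/(4f^2)\}$, $b=\lfloor\beta\rfloor$, $t=\lfloor(L-f)/(b+1)\rfloor$, and $\ell=t-f$. Then $t\le L/\beta\le4f^2$ and
\begin{equation}
\label{eq:length}
b\ell\ \ge\ L-f-\frac L\beta-2f\beta\ \ge\ L-2\sqrt{fL}-\max\Big\{2\sqrt{fL},\frac L{2f}\Big\}.
\end{equation}
The right-hand side is positive because $f\le L/25$, so $\ell\ge1$.

\medskip\noindent
\textbf{The expander.}
Let $d\ne d'$ be primes congruent to $1$ modulo $4$ such that $d$ is a quadratic residue modulo $d'$ and $d'>2\sqrt d$. Lubotzky, Phillips, and Sarnak~\cite{LPS88} construct a $(d+1)$-regular graph $X$ with fewer than $d'^3$ vertices and girth at least $2\log_dd'$. Apart from a simple eigenvalue $d+1$, all eigenvalues of $X$ have absolute value at most $2\sqrt d$.

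We take the least admissible prime $d\ge64t^2(2eL)^{2f}$, which is $L^{O(f)}$. Let $d'$ be the least prime congruent to $1$ modulo $4d^{2t}$. By quadratic reciprocity, $d$ is a residue modulo $d'$, and by Linnik's theorem, $d'=d^{O(t)}$. So $X$ has $L^{O(f^3)}$ vertices and girth greater than $3t$. Its normalized non-trivial eigenvalues are at most $\lambda=1/(4t(2eL)^f)$ in absolute value.

We need a standard property of random walks on expanders.

\begin{lemma}
\label{lem:walk}
Let $S_1,\dots,S_j\subseteq V(X)$ have densities $\sigma_1,\dots,\sigma_j$. Let $\psi(v)$ be the probability that a random walk from $v$ is in $S_i$ after step $i$, for all $i\in[j]$. For uniform $v$, we have $\Exp\,|\psi(v)-\sigma_1\cdots\sigma_j|\le j\lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be the transition matrix, $J$ the averaging matrix, and $\Pi_i$ the coordinate projection onto $S_i$. Then $\psi=Y\Pi_1\cdots Y\Pi_j\mathbf 1$. Replacing every $Y$ by $J$ gives the constant function $\sigma_1\cdots\sigma_j$. All these matrices have norm at most $1$, and $\|Y-J\|\le\lambda$. So each replacement changes the function by at most $\lambda$ in the normalized $2$-norm, which dominates the normalized $1$-norm.
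\end{proof}

\noindent
\textbf{The graph.}
Replace each vertex $v$ of $X$ by a \emph{segment}, a directed path of $b$ \emph{main edges} from $v^-$ to $v^+$. Give every main edge its own bypass of two edges. For each edge $\{u,v\}$ of $X$, add the edges $(u^+,v^-)$ and $(v^+,u^-)$. The resulting unweighted graph $G$ has $L^{O(f^3)}$ vertices.

Choose a random walk $v_1,\dots,v_t$ in $X$ with uniform start, and independent uniform positions $j_1,\dots,j_f\in[b]$. Let $F$ contain the $j_i$-th main edge of segment $v_i$ for each $i\in[f]$. With probability at least $1-t/d\ge\frac34$, the walk never backtracks. It is then a simple path, by the girth bound.

In that case, let $P$ be the path from $v_1^-$ to $v_t^+$ that follows the walk and bypasses exactly the edges of $F$. It has $t(b+1)+f-1\le L$ edges. Any other path in $G-F$ through the same sequence of segments uses more bypasses. Any other simple $v_1$-$v_t$-path in $X$ has more than $2t$ vertices, again by the girth bound, and gives a longer path in $G$. So $P$ is the unique replacement path.

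\medskip\noindent
\textbf{Counting the subgraphs.}
Fix an RPC of $G$ and let $K=\max_F|\G_F|$. For $H\in\G$, let $S_H$ be the set of vertices of $X$ whose main edges all belong to $H$, and let $1-y_H$ be its density. Let $\mathcal E_H$ be the event that
\begin{enumerate}
\item $H\in\G_F$,
\item for each $i\le f$, the only main edge of segment $v_i$ missing from $H$ is the $j_i$-th, and
\item $v_{f+1},\dots,v_t\in S_H$.
\end{enumerate}
If the walk does not backtrack, some $H\in\G_F$ contains $P$, and $\mathcal E_H$ occurs. Hence $\sum_H\Prob[\mathcal E_H]\ge\frac34$.

Put $y=bp$. Since $bt\le L$, we have $y\le f/t<1$. We distinguish two cases.

If $y_H\le y$, we use conditions 2 and 3. Given the walk, condition 2 has probability at most $b^{-f}$, and it requires $v_1,\dots,v_f\notin S_H$. The function $x^f(1-x)^\ell$ increases on $[0,f/t]$. So Lemma~\ref{lem:walk} gives
\[
\Prob[\mathcal E_H]\le b^{-f}\big(y_H^f(1-y_H)^\ell+t\lambda\big)\le p^f(1-y)^\ell+t\lambda .
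\]

If $y_H>y$, we use conditions 1 and 3. The set $F$ depends only on the positions and on $v_1,\dots,v_f$. Given these, condition 3 has probability $\psi(v_f)$, where $\psi$ is the function of Lemma~\ref{lem:walk} for $\ell$ copies of $S_H$. Since $v_f$ is uniform,
\[
\Prob[\mathcal E_H]\le\Exp\big[\mathbf 1[H\in\G_F]\,\psi(v_f)\big]\le\Prob[H\in\G_F]\,(1-y)^\ell+t\lambda .
\]

We sum over all $H$ and use $\sum_H\Prob[H\in\G_F]\le K$ to obtain
\begin{equation}
\label{eq:final}
\tfrac34\le\big(p^f|\G|+K\big)(1-y)^\ell+t\lambda|\G| .
\end{equation}
By Bernoulli's inequality, \eqref{eq:length}, and $1/(1-p)\le1+f/L$,
\[
(1-y)^\ell\le(1-p)^{b\ell}\le\frac{(1+f/L)^{L/(2f)}}{\tilde\kappa}\le\frac{\sqrt e}{\tilde\kappa}.
\]
Suppose that $|\G|<p^{-f}\tilde\kappa/7$ and $K<\tilde\kappa/7$. The first term on the right of~\eqref{eq:final} is then less than $2\sqrt e/7<\frac12$. The second is at most $\frac14$, because $|\G|\le(2L)^fe^f$. This contradicts~\eqref{eq:final}.\qed

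\subsection{Proof of Corollary~\ref{cor:ef}}

Fix a constant $0<\eta<1$ and let $p=(1-\eta)f/L$. Since $f\to\infty$ and $f=o(L)$, this value eventually lies in the range of Theorem~\ref{thm:pareto}. We have $\tilde\kappa=e^{(1-\eta-o(1))f}$ and $\Lambda=(eL/f)^fe^{o(f)}$. Therefore
\[
p^{-f}\tilde\kappa=\Lambda\cdot\big((1-\eta)e^\eta\big)^{-f}e^{-o(f)}=\Lambda\cdot2^{\Omega(f)},
\]
as $(1-\eta)e^\eta<1$. An RPC with covering value at most $2^{o(f)}\Lambda$ must thus satisfy the second alternative of the theorem, that is, $\max_F|\G_F|\ge e^{(1-\eta-o(1))f}$. The corollary follows since $\eta$ was arbitrary.\qed

\begin{thebibliography}{99}

\bibitem{ACC19}
N.~Alon, S.~Chechik, and S.~Cohen.
Deterministic combinatorial replacement paths and distance sensitivity oracles.
ICALP 2019. arXiv:1905.07483.

\bibitem{AGHP92}
N.~Alon, O.~Goldreich, J.~H\aa stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
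\emph{Random Structures \& Algorithms} 3(3), 1992.

\bibitem{BCCCS26}
D.~Bil\`o, S.~Chechik, K.~Choudhary, S.~Cohen, and M.~Schirneck.
Simpler and improved replacement path coverings.
ICALP 2026. arXiv:2604.27966.

\bibitem{BCCFS25}
D.~Bil\`o, K.~Choudhary, S.~Cohen, T.~Friedrich, and M.~Schirneck.
Efficient fault-tolerant search by fast indexing of subnetworks.
AAAI 2025.

\bibitem{BCCS26}
D.~Bil\`o, K.~Choudhary, S.~Cohen, and M.~Schirneck.
Near-optimal replacement path coverings.
arXiv:2608.07124, 2026.

\bibitem{CW79}
J.~L.~Carter and M.~N.~Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences} 18(2), 1979.

\bibitem{CCFK17}
S.~Chechik, S.~Cohen, A.~Fiat, and H.~Kaplan.
$(1+\varepsilon)$-approximate $f$-sensitive distance oracles.
SODA 2017.

\bibitem{DP08}
M.~Dietzfelbinger and R.~Pagh.
Succinct data structures for retrieval and approximate membership.
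ICALP 2008. arXiv:0803.3693.

\bibitem{FLPS16}
F.~V.~Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
Efficient computation of representative families with applications in parameterized and exact algorithms.
\emph{Journal of the ACM} 63(4), 2016.

\bibitem{KP24}
Karthik C.~S. and M.~Parter.
Deterministic replacement path covering.
\emph{ACM Transactions on Algorithms}, 2024. arXiv:2008.05421.

\bibitem{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica} 8(3), 1988.

\bibitem{NSS95}
M.~Naor, L.~J.~Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
FOCS 1995.

\bibitem{Por09}
E.~Porat.
An optimal Bloom filter replacement based on matrix solving.
CSR 2009. arXiv:0804.1845.

\bibitem{WY13}
O.~Weimann and R.~Yuster.
Replacement paths and distance sensitivity oracles via fast matrix multiplication.
\emph{ACM Transactions on Algorithms} 9(2), 2013.

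\end{thebibliography}

\end{document}
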